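\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bra}[1]{\left[#1\right]}
\newcommand{\Real}{\mathbb R}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mz}{\mathcal{M}_0}
\newcommand{\ud}{\mathrm d}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\such}{\,|\,}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\cc}[1]{[\kern-0.15em[ #1 ]\kern-0.15em]}
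\newcommand{\co}[1]{[\kern-0.15em[ #1 [\kern-0.15em[}
\newcommand{\oc}[1]{{]\kern-0.15em] #1 ]\kern-0.15em]}}
\newcommand{\oo}[1]{{]\kern-0.15em] #1 [\kern-0.15em[}}

\begin{document}

\title[Times of maximum of local martingales]{On the characterisation of times of maximum of arbitrary local martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which random times are last times of maximum of local martingales, with no assumption on the jumps, on the running supremum, or on the finiteness of the time. They are the honest times that ``never linger'', a condition weaker than avoidance of stopping times. The local martingale can be taken bounded or, if the time is finite, nonnegative and vanishing at infinity. We also characterise last times of a supremum that need not be attained, as well as first and unique times of maximum of nonnegative local martingales. The earlier characterisations of Nikeghbali--Yor, Kardaras and Acciaio--Penner require a continuous running supremum.
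\end{abstract}

\maketitle

\section{The Characterisation Results}

\subsection{Honest times}

We work on a filtered probability space $(\Omega, \bF, \prob)$, where $\bF = (\F_t)_{t \in \Real_+}$ satisfies the usual conditions, and we put $\F := \bigvee_t \F_t$ and $\F_{0-} := \F_0$. Local martingales are \cadlag. Relations between random variables are meant almost surely, and relations between processes or subsets of $\Omega \times \Real_+$ are meant up to evanescence.

\begin{defn}
An $\F$-measurable map $\rho : \Omega \to [0, \infty]$ is called a \textsl{random time}. It is \textsl{honest} if, for each $t \in \Real_+$, it agrees on $\set{\rho \leq t}$ with an $\F_t$-measurable random variable. It \textsl{avoids} a stopping time $\tau$ if $\prob[\rho = \tau] = 0$.
\end{defn}

Given $\rho$, let $Z$ and $\tZ$ be its Az\'ema supermartingales, that is, the optional projections of $\indic_{\co{0, \rho}}$ and $\indic_{\cc{0, \rho}}$:
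\[
Z_t = \prob[\rho > t \such \F_t], \qquad \tZ_t = \prob[\rho \geq t \such \F_t].
\]
Let $A$ be the dual optional projection of $\indic_{\co{\rho, \infty}}$, and let $A^c$ be its continuous part. We set $Z_{0-} := 1$ and $A_{0-} := 0$.

Kardaras \cite{Kar} proved that the honest times avoiding all stopping times are the times of maximum of a particular class of local martingales. Its members are nonnegative, vanish at infinity, have a continuous running supremum, and do not jump while at that supremum. The aim of this paper is to remove all of these restrictions.

\subsection{Times of maximum and the class $\cN$}

For a local martingale $M$, write $M^*_t := \sup_{s \leq t} M_s$, $M_{0-} := M_0$ and $M_\infty := M_{\infty -} := \limsup_{t \to \infty} M_t$. We say that $\rho$ is the \textsl{last}, the \textsl{first} or the \textsl{unique time of maximum} of $M$ if it is almost surely the largest, the smallest or the only element of $\set{t \in [0, \infty] \such M_t = M^*_\infty}$. That set can be empty, because the supremum may be reached only as a left limit. The \textsl{last time of supremum}
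\[
\rho_M := \max \set{t \in [0, \infty] \such M_{t-} \vee M_t = M^*_\infty}
\]
always exists, since $t \mapsto M_{t-} \vee M_t$ is upper semicontinuous on $[0, \infty]$.

Let $\cN$ be the class of nonnegative local martingales $L$ with $L_0 = 1$ and $L_\infty \in \set{0, L^*_\infty}$. The second alternative is there only to allow infinite times: for $L \in \cN$ we have $\set{\rho_L < \infty} = \set{L_\infty = 0}$.

\subsection{Lingering}

The next notion takes the place of avoidance of stopping times.

\begin{defn} \label{defn: linger}
Let $\tau$ be a stopping time with $\prob[\tau < \infty] > 0$. A random time $\rho$ \textsl{lingers at} $\tau$ if there is a stopping time $\sigma \geq \tau$ such that
\[
\sigma > \tau \quad \text{and} \quad \prob[\rho = \tau \such \F_\sigma] > 0 \qquad \text{on } \set{\tau < \infty}.
\]
If there is no such $\tau$, we say that $\rho$ \textsl{never lingers}.
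\end{defn}

In words, $\rho$ lingers at $\tau$ if an observer can wait beyond $\tau$ with no risk of seeing the hypothesis ``$\rho = \tau$'' refuted. This forces $\prob[\rho = \tau < \infty] > 0$, so a time that avoids all stopping times never lingers. The converse is false: \S \ref{subsec: passage} exhibits a countably-valued honest time that never lingers.

\subsection{The characterisation results}

\begin{thm} \label{thm: max}
For any random time $\rho$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is honest and never lingers.
\item $\rho$ is the last time of maximum of a local martingale.
\item $\rho$ is the last time of maximum of a bounded martingale.
\item $\rho$ is the last time of maximum of some $L \in \cN$.
\end{enumerate}
\end{thm}

If the supremum need not be attained, some lingering is allowed. The next result describes the range of the map $M \mapsto \rho_M$ on the space of all local martingales.

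\begin{thm} \label{thm: sup}
For any random time $\rho$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is honest, and every stopping time $\tau$ at which $\rho$ lingers fails to be predictable and satisfies $Z_{\tau -} = 1$ on $\set{\tau < \infty}$.
\item $\rho = \rho_M$ for a local martingale $M$.
\item $\rho = \rho_M$ for a bounded martingale $M$.
\item $\rho = \rho_L$ for some $L \in \cN$.
\end{enumerate}
\end{thm}

In the setting of \cite{Kar} the time of maximum is automatically unique. In general, uniqueness also requires a condition on what happens just before $\rho$:
\begin{enumerate}
\item[(F)] Almost surely, for every $t \in [0, \rho)$, either $A^c_t < A^c_\rho$, or $Z_{s-} < 1 = \tZ_s$ for some finite $s \in (t, \rho]$.
\end{enumerate}

\begin{thm} \label{thm: unique}
Let $\rho$ be a random time.
\begin{enumerate}
\item[(a)] $\rho$ is the first time of maximum of a nonnegative local martingale if and only if it is honest and satisfies \emph{(F)}. The local martingale can then be chosen bounded.
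\item[(b)] $\rho$ is the unique time of maximum of a nonnegative local martingale if and only if it is honest, never lingers and satisfies \emph{(F)}. The local martingale can then be chosen bounded, and it can alternatively be chosen in $\cN$.
\end{enumerate}
\end{thm}

Theorem \ref{thm: unique} concerns attained maxima only. Its sign restriction is essential: by \S \ref{subsec: signed}, no criterion in terms of $\rho$, $Z$ and $\tZ$ can cover local martingales of arbitrary sign. Examples are in Section \ref{sec: examples}, and the proofs occupy Sections \ref{sec: proof} and \ref{sec: proof unique}.

\begin{rem}[Earlier work]
Let $\Mz$ consist of those $L \in \cN$ for which $L_\infty = 0$ and $L^*$ is continuous. On $\Mz$, the definitions of the time of maximum found in the literature agree with $\rho_L$; see \cite{AP}. When all martingales are continuous, Nikeghbali and Yor \cite{NY} identified the times $\rho_L$, $L \in \Mz$, with the honest times that avoid all stopping times. Nikeghbali and Platen \cite{NP} obtained one implication in general filtrations, and Kardaras \cite{Kar} obtained the equivalence for the subclass described above. The closest result to ours is that of Acciaio and Penner \cite{AP}: the times $\rho_L$, $L \in \Mz$, are the ends of predictable sets that avoid all predictable stopping times.

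These results rest on the identity $Z = L / L^*$. Song \cite{Song} gave a necessary and sufficient condition for $Z$ to have this form. He also showed that the condition fails for the time of maximum of the stochastic exponential of a compensated Poisson process. Hence the identity cannot describe times of maximum in general. Li \cite{Li} represented $\tZ$, for every finite honest time, as the ratio of an optional local \emph{super}martingale (not right-continuous in general) to its running supremum. That representation applies to every finite honest time, constants included, and does not single out the times that come from local martingales. We know of no earlier characterisation of the latter.
\end{rem}

\begin{rem}
Suppose that all martingales are continuous and that $\prob[\rho = \tau < \infty] > 0$ for a stopping time $\tau$. Put $z_t := \prob[\rho = \tau < \infty \such \F_t]$. Then $\rho$ lingers at the restriction of $\tau$ to $\set{z_\tau > 0}$: wait until $z$ falls to $z_\tau / 2$. So for finite times in such filtrations, Theorem \ref{thm: max} gives back the characterisation of \cite{NY}. In any filtration, if $\rho$ is honest and avoids all stopping times, our proof of Theorem \ref{thm: max} produces $L = e^A Z$, which is the local martingale of \cite{Kar}.
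\end{rem}

\begin{rem}
Conditions (1) of Theorems \ref{thm: max} and \ref{thm: sup} depend on $\prob$ only through its null sets; for the set $\set{Z_- = 1}$, see (P2) in \S \ref{subsec: prelim}. Thus the class of last times of maximum (or of supremum) of bounded martingales is unchanged by an equivalent change of measure.
\end{rem}

\begin{rem}[Method]
We look for $L$ in the form $\Exp(B)(1 - Y)$, where $B$ is increasing, $B - Y$ is a martingale and $\ud B$ is carried by $\set{Y = 0}$. For $Y = 1 - Z$ this is the mechanism of \cite{Song}. Processes that vanish on a given random set and are martingales off it go back to Az\'ema, Meyer and Yor \cite{AMY}. The splitting of $\rho$ along the jumps of $A$ is the thin--thick decomposition of Aksamit, Choulli and Jeanblanc \cite{ACJ}. The role of the set $\{Z_- < 1 = \tZ\}$, and the fact that compensated jumps on it decrease after $\rho$, appear in the study of arbitrage after honest times in \cite{ACDJ}. The main new step is Lemma \ref{lem: sweep}. It moves an atom of $A$ forward to the next point of $\{\tZ = 1\}$, without loss of mass and without creating a maximum in between.
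\end{rem}

\section{Examples Involving Times that Meet Stopping Times} \label{sec: examples}

We use freely the elementary properties of lingering listed in Lemma \ref{lem: linger}.

\subsection{The start of the first long wait of a renewal process} \label{subsec: renewal}

Let $(\delta_n)_{n \geq 1}$ be independent with common law $\mu$ on $(0, \infty)$, where $\mu[(1, \infty)] > 0$. Put $\tau_0 := 0$ and $\tau_n := \delta_1 + \dots + \delta_n$, and let $\bF$ be the augmented filtration of the associated counting process. Define
\[
\rho := \min \set{\tau_n \such n \geq 0, \ \delta_{n+1} > 1}.
\]
On $\set{\rho \leq t}$, this is the largest $\tau_n \leq t$ with $\delta_1, \dots, \delta_n \leq 1$. Hence $\rho$ is a finite honest time. As $Z_0 < 1$, its Az\'ema supermartingale is never of the form $L / L^*$. There are two cases.

If $\mu[(0, \eps]] = 0$ for some $\eps > 0$, then $\F_\eps$ is trivial and $\rho$ lingers at the predictable time $0$. So $\rho$ is not the last time of supremum of any local martingale.

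Now let $\mu[(0, \eps]] > 0$ for all $\eps > 0$. Suppose that $\rho$ lingers at $\tau$, with $\sigma$ as in Definition \ref{defn: linger}. After a restriction, we may assume that $\tau = \tau_n$ on $\set{\tau < \infty}$. On that event, $\sigma \wedge \tau_{n+1} = (\tau_n + R) \wedge \tau_{n+1}$ for an $\F_{\tau_n}$-measurable $R > 0$; this is the general form of a stopping time of a point process \cite[Appendix A2]{Bre}. The event $\set{\tau < \infty, \, \delta_{n+1} \leq R \wedge 1}$ belongs to $\F_\sigma$, has positive probability and is disjoint from $\set{\rho = \tau}$, a contradiction. So $\rho$ never lingers. On $\set{\rho = \tau_n}$ with $n \geq 1$, we have $\tZ_\rho = 1$ and $1 - Z_{\rho -} = \mu[(1, \infty)] / \mu[[\delta_n, \infty)] > 0$, so (F) holds. By Theorem \ref{thm: unique}, $\rho$ is the unique time of maximum of some $L \in \cN$.

When $\mu$ is the standard exponential law, $L$ can be written down. Take $f(u) := (1 - u)^+$ or $f(u) := (1 - u^2)^+$, and set
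\begin{equation} \label{eq: explicit}
L_t := f(t - \tau_n) \prod_{i=1}^n (f - f')(\delta_i), \qquad t \in [\tau_n, \tau_{n+1}).
\end{equation}
This is a stochastic integral with respect to the compensated Poisson process, and $f - f'$ exceeds $1$ on $(0, 1)$ and vanishes on $(1, \infty)$. Both choices of $f$ therefore give a member of $\cN$ with unique time of maximum $\rho$. In contrast with the class $\Mz$, the time does not determine the local martingale.

Finally, let $\mu$ be uniform on $[1/2, 2]$, and require $n \geq 1$ in the definition of $\rho$. The resulting honest time avoids all predictable stopping times. It lingers at the restriction $\tau$ of $\tau_2$ to $\set{\delta_2 \leq 1}$, and $Z_{\tau -} < 1$ there. So the requirement on $Z_{\tau -}$ in Theorem \ref{thm: sup} is not redundant.

\subsection{A last passage time} \label{subsec: passage}

Let $N$ be a unit Poisson process in its augmented filtration, and let $X_t := ct - N_t$ with $c > 1$. The honest time $\rho := \sup \set{t \such X_t \leq 0}$ is of a type studied in \cite{ACDJ}. It satisfies $X_\rho = 0$, so it takes values in $\set{n / c \such n \geq 0}$ and $A^c = 0$.

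If $\rho$ lingered at $\tau$, then $X_\tau = 0$ on $\set{\tau < \infty}$. With positive probability $N$ jumps in $(\tau, \sigma \wedge (\tau + 1/c)]$, and this $\F_\sigma$-measurable event forces $\rho > \tau$. Hence $\rho$ never lingers, and it is the last time of maximum of some $L \in \cN$. On $\set{\rho > 0}$, however, $X < 0$ and $Z = 1$ on an open interval ending at $\rho$, so (F) fails. No nonnegative local martingale has $\rho$ as its unique time of maximum.

\subsection{Stopping times}

Let $\rho$ be a stopping time with $\prob[\rho < \infty] > 0$. Then $Z_- = \indic_{\cc{0, \rho}}$, and $\rho$ lingers at $\tau$ exactly when $\cc{\tau}$ is a non-evanescent subset of $\cc{\rho}$. Thus $\rho$ is never a last time of maximum. It is a last time of supremum if and only if $\cc{\rho}$ contains no non-evanescent graph of a predictable stopping time. For instance, if $\prob[\rho = n] = 2^{-n}$ for $n \geq 1$ and $\bF$ is generated by $\indic_{\co{\rho, \infty}}$, then $\rho = \rho_L$ for $L_t = 2^{\lfloor t \rfloor} \indic_{\set{t < \rho}}$. In the same filtration, $\rho \wedge 2$ is not of the form $\rho_M$.

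\subsection{The sign restriction in Theorem \ref{thm: unique}} \label{subsec: signed}

Delay the Poisson example \eqref{eq: explicit} by one unit of time: put $\rho' := 1 + \rho$, $L'_t := L_{(t-1)^+}$ and $\F'_t := \F_{(t-1)^+}$. Every local martingale is now constant on $[0, 1]$, while $\prob[\rho' = 1] > 0$. So $\rho'$ is not the first time of maximum of any local martingale.

Next, add an independent Brownian motion $W$ to the filtration. This changes neither $Z$ nor $\tZ$. Let $t_n := 1 - 2^{-n}$. For $n \geq 1$, let $\eta_n < t_n$ be the first time at which $\int_{t_{n-1}}^\cdot (t_n - s)^{-1/2} \ud W_s$ reaches $2^{-n}$, and put $H_s := \sum_{n \geq 1} (t_n - s)^{-1/2} \indic_{(t_{n-1}, \eta_n]}(s)$. The integral $\int_0^1 H_s^2 \, \ud s$ is finite, since it has the law of the Brownian hitting time of $1$. Therefore $M := \int_0^\cdot H \, \ud W$ is a local martingale, with $M < 1$ on $[0, 1)$ and $M = 1$ afterwards. The same time $\rho'$ is now the unique time of maximum of $M + L'$.

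\section{Proof of Theorems \ref{thm: max} and \ref{thm: sup}} \label{sec: proof}

In both theorems, (3) and (4) trivially imply (2). We prove $(2) \Rightarrow (1)$ in \S \ref{subsec: necessity}. The rest of the section shows that (1) implies (3) and (4).

\subsection{Preliminaries} \label{subsec: prelim}

For projections, section theorems and stochastic calculus we refer to \cite{HWY}. The restriction of a stopping time $\tau$ to $F \in \F_\tau$, equal to $\tau$ on $F$ and to $\infty$ elsewhere, is denoted by $\tau_F$. Put
\[
C := \{\tZ = 1\}, \qquad G := \set{\Delta A > 0}.
\]
We use the following classical facts.
\begin{enumerate}
\item[(P1)] $Z + A$ is a uniformly integrable martingale, and $\tZ = Z + \Delta A$ \cite[Chapitre IV]{Jeu}.
\item[(P2)] $C$ has closed sections and is the largest optional subset of $\cc{0, \rho}$. The largest predictable subset of $\cc{0, \rho}$ is $\set{Z_- = 1}$ \cite[Lemme 4.3]{Jeu}.
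\item[(P3)] If $\rho$ is honest, then $\tZ_\rho = 1$ on $\set{\rho < \infty}$ \cite[Proposition 5.1]{Jeu}.
\item[(P4)] A nonnegative martingale $z$ satisfies $\inf_t z_t > 0$ on $\set{z_\infty > 0}$.
\end{enumerate}
Since $\rho$ is $\F$-measurable, $Z_\infty = \indic_{\set{\rho = \infty}}$. If $\rho$ is honest, (P3) shows that $\ud A$ is carried by $C$. By (P1), $C$ is then the disjoint union of $G$ and $\set{Z = 1}$.

\begin{lem} \label{lem: linger}
Suppose that a random time $\rho$ lingers at $\tau$, and let $\sigma$ be as in Definition \ref{defn: linger}.
\begin{enumerate}
\item[(i)] An event in $\F_\sigma$ that contains $\set{\rho = \tau < \infty}$ also contains $\set{\tau < \infty}$.
\item[(ii)] $\rho$ lingers at $\tau_F$ whenever $F \in \F_\tau$ and $\prob[\tau_F < \infty] > 0$.
\item[(iii)] There is no local martingale $M$ such that, on $\set{\rho = \tau < \infty}$, $M_t < M_\tau$ for all $t \in (\tau, \infty)$.
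\end{enumerate}
\end{lem}

\begin{proof}
If $E$ is an event as in (i), then $\prob[\rho = \tau \such \F_\sigma]$ has integral zero over $\set{\tau < \infty} \setminus E$, so this set is null. For (ii), use $\sigma_F$ in place of $\sigma$.

Suppose that $M$ is as in (iii). By (i), the event $\set{M_{\sigma \wedge t} \leq M_{\tau \wedge t} \text{ for all } t \in \Real_+}$ contains $\set{\tau < \infty}$. It trivially contains $\set{\tau = \infty}$. Hence $M_{\tau \wedge \cdot} - M_{\sigma \wedge \cdot}$ is a nonnegative local martingale starting from zero, and it vanishes. This is impossible on $\set{\rho = \tau < \infty}$, which has positive probability and on which $\sigma > \tau$.
\end{proof}

\subsection{Proof of the implications $(2) \Rightarrow (1)$} \label{subsec: necessity}

Let $\rho$ be the last or the first time of maximum of a local martingale $M$. On $\set{\rho \leq t}$ it equals, respectively, the supremum or the infimum of $\set{s \leq t \such M_s = M^*_t}$. Both are $\F_t$-measurable, because $\F_t$ is complete. So $\rho$ is honest. The same argument, with $M_{s-} \vee M_s$ in place of $M_s$, shows that $\rho_M$ is honest. Implication $(2) \Rightarrow (1)$ of Theorem \ref{thm: max} now follows from Lemma \ref{lem: linger}(iii).

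For Theorem \ref{thm: sup}, suppose that $\rho = \rho_M$ lingers at $\tau$. On $\set{\rho = \tau < \infty}$ we have $M_{\tau -} \vee M_\tau = M^*_\tau = M^*_\infty$. The event $F := \set{\tau < \infty, \, M_\tau = M^*_\tau}$ is null, since otherwise Lemma \ref{lem: linger}(iii) would be violated at $\tau_F$. Therefore
\[
M_\tau < M_{\tau -} = M^*_{\tau -}
\]
holds on $\set{\rho = \tau < \infty}$, and then on $\set{\tau < \infty}$ by Lemma \ref{lem: linger}(i). The predictable projection of $\Delta M$ is zero, so $\tau$ is not predictable. Moreover, $\cc{\tau} \subseteq \set{M_- = M^*_-}$. The latter set is predictable, and it lies in $\cc{0, \rho}$ because $M_{t-} < M^*_\infty = M^*_{t-}$ for $t > \rho$. By (P2), $Z_{\tau -} = 1$ on $\set{\tau < \infty}$.

\subsection{Excursions away from $C$}

\emph{For the rest of Section \ref{sec: proof}, $\rho$ is an honest time.} Let $\cT$ be the class of stopping times $T$ with $Z_T < 1$ on $\set{T < \infty}$. It contains every stopping time whose graph lies in $G$. To $T \in \cT$ we attach
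\[
D := \inf \{t > T \such \tZ_t = 1\}, \qquad z_t := \prob[\rho \leq T < \infty \such \F_t],
\]
and the predictable compensator $\Lambda$ of $\indic_{\co{D, \infty}}$. Since $C$ is closed, $\cc{D} \subseteq C$.

By (P2) and (P3), $\set{\rho \leq T \leq t} = \set{\rho \leq t} \cap \set{T \leq t < D}$ for $t \in \Real_+$. Conditioning on $\F_t$ and using right-continuity gives
\begin{equation} \label{eq: z}
z \, \indic_{\co{T, \infty}} = (1 - Z) \, \indic_{\co{T, D}}.
\end{equation}
On $\set{T < \infty}$ we have $z_T = 1 - Z_T > 0$, and hence $D > T$. It follows that $\Lambda = 0$ on $\cc{0, T}$, and that $z_{D-} = 1 - Z_{D-}$ on $\set{D < \infty}$. For $\eps > 0$, define the bounded predictable processes
\begin{equation} \label{eq: K}
K^\eps := \frac{\Lambda}{\eps + \Lambda}, \qquad h^\eps := \frac{\eps}{(\eps + \Lambda_-)(\eps + \Lambda)}, \qquad \text{so that} \quad \ud K^\eps = h^\eps \, \ud \Lambda.
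\end{equation}
We call $T$ \textsl{active} if $\Lambda > 0$ on $\oo{T, \infty}$.

\begin{lem} \label{lem: split}
There is a partition
\begin{equation} \label{eq: partition}
G = \Theta \cup \bigcup_{n \geq 1} \cc{T_n}
\end{equation}
in which each $T_n$ is an active stopping time, and $\Theta$ is an optional set such that $\rho$ lingers at every stopping time $\tau$ with $\cc{\tau} \subseteq \Theta$ and $\prob[\tau < \infty] > 0$.
\end{lem}

\begin{proof}
Write $G$ as a disjoint union of graphs of stopping times $S_n$. Fix $n$ and let $T := S_n$. Put $R := \inf \set{t \such \Lambda_t > 0} \geq T$ and $F := \set{T < R} \in \F_T$, and define $T_n := T_{\Omega \setminus F}$ and $\theta_n := T_F$. The compensator attached to $T_n$ is $\indic_{\Omega \setminus F} \Lambda$, so $T_n$ is active.

The predictable set $\cc{0, R} \cap \set{\Lambda > 0}$ is the graph of a stopping time $R'$, which is therefore predictable. We have $R' > 0$, and $R' > T$ on $F$. Let $(R_k)$ be a sequence of finite stopping times announcing $R'$. Then $\prob[D \leq R \wedge R_k] = \expec[\Lambda_{R \wedge R_k}] = 0$ for each $k$. On $F$, let $\kappa$ be the least $k$ with $R_k > T$; it is $\F_T$-measurable. Set $\sigma_n := R \wedge R_\kappa$ on $F$ and $\sigma_n := \infty$ elsewhere. This is a stopping time, and $T < \sigma_n < D$ on $F$. Since $\rho \geq T$ on $\set{T < \infty}$, \eqref{eq: z} yields
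\[
\prob[\rho = \theta_n \such \F_{\sigma_n}] = z_{\sigma_n} = 1 - Z_{\sigma_n} > 0 \qquad \text{on } F.
\]

Let $\Theta := \bigcup_n \cc{\theta_n}$. If $\cc{\tau} \subseteq \Theta$, define $\sigma := \sigma_n$ on $\set{\tau = \theta_n < \infty}$ and $\sigma := \infty$ on $\set{\tau = \infty}$. As $\set{\tau = \theta_n < \infty} \in \F_{\theta_n}$, this is a stopping time. On that event, $\sigma > \tau$ and $\prob[\rho = \tau \such \F_\sigma] = \prob[\rho = \theta_n \such \F_{\sigma_n}] > 0$.
\end{proof}

Under condition (1) of Theorem \ref{thm: max}, the set $\Theta$ of Lemma \ref{lem: split} is empty. Under condition (1) of Theorem \ref{thm: sup}, it satisfies
\begin{equation} \label{eq: Theta}
\Theta \subseteq \set{Z_- = 1} \qquad \text{and} \qquad q < 1,
\end{equation}
where $q$ denotes the predictable projection of $\indic_\Theta$. The inclusion is immediate. If $\set{q = 1}$ were not evanescent, the predictable section theorem would give a predictable $\tau$ with $\prob[\tau < \infty] > 0$ and $q_\tau = 1$ on $\set{\tau < \infty}$. Then $\cc{\tau} \subseteq \Theta$, and $\rho$ would linger at a predictable time. Note that $q < 1$ implies $\Theta \cap \cc{0} = \emptyset$.

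\subsection{Admissible pairs}

In this subsection and the next, we fix a partition \eqref{eq: partition} for which \eqref{eq: Theta} holds. The stopping times $T_n$ are assumed active only where this is stated. In particular, $\Theta = \emptyset$ is a possible choice for every honest time.

\begin{defn}
A pair $(B, Y)$ of nonnegative adapted \cadlag\ processes with $B_0 = Y_0 = 0$ is \textsl{admissible} if:
\begin{enumerate}
\item[(A1)] $B$ is nondecreasing, $\expec[B_\infty] < \infty$, and $\ud B$ is carried by $C \setminus \Theta$;
\item[(A2)] $B - Y$ is a uniformly integrable martingale;
\item[(A3)] $Y = 0$ on $C \setminus \Theta$, $Y_- = 0$ on $\Theta$, and $Y_\infty = 0$ on $\set{\rho = \infty}$.
\end{enumerate}
It is \textsl{strict on} an event $F$ if, on $F$, $\inf_{s \geq t} Y_s > 0$ for all $t \in (\rho, \infty)$. It is \textsl{strict} if this holds with $F = \Omega$.
\end{defn}

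Since $C \setminus \Theta = \set{Z = 1} \cup \bigcup_n \cc{T_n}$, condition (A3) holds whenever
\begin{equation} \label{eq: A3}
0 \leq Y \leq 1 - Z \qquad \text{and} \qquad Y = 0 \ \text{ on } \textstyle\bigcup_n \cc{T_n}.
\end{equation}

Admissible pairs form a convex cone. They can also be summed in series: if the pairs $(B^n, Y^n)$ are admissible and $\sum_n \expec[Y^n_\infty] < \infty$, then their sum is admissible, and it is strict wherever one of the terms is. Indeed, $\expec[B^n_\infty] = \expec[Y^n_\infty]$, so both series of terminal values converge in $L^1$. The terms are nonnegative submartingales, so Doob's maximal inequality gives uniform convergence in probability. By monotonicity the convergence is almost surely uniform, and (A1)--(A3) pass to the limit.

\begin{lem} \label{lem: pair}
Let $(B, Y)$ be admissible with $Y_\infty \leq 1$. With $\Exp$ denoting the stochastic exponential, put
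\[
M := B - Y, \qquad L := \Exp(B)(1 - Y).
\]
Then $L$ is a nonnegative local martingale, and $L \in \cN$ if $Y_\infty = \indic_{\set{\rho < \infty}}$. The martingale $M$ is bounded if $B$ is. For $X \in \set{M, L}$:
\begin{enumerate}
\item[(i)] $X_{\rho -} \vee X_\rho = X^*_\infty$, and $X_\rho = X^*_\infty$ if $\Theta = \emptyset$.
\item[(ii)] If the pair is strict, then $\rho = \rho_X$.
\item[(iii)] If $B_t < B_\infty$ for all $t < \rho$, then $X_t < X^*_\infty$ for all $t < \rho$.
\end{enumerate}
\end{lem}

\begin{proof}
As $Y$ is a uniformly integrable submartingale, $0 \leq Y \leq 1$. By (A1) and (A3), $Y \, \ud B = 0$. Integration by parts then gives
\[
\ud L = - \Exp(B)_- \, \ud Y + (1 - Y) \, \Exp(B)_- \, \ud B = \Exp(B)_- \, \ud M,
\]
so $L$ is a nonnegative local martingale with $L_0 = 1$.

Clearly $M \leq B_\infty$ and $L \leq \Exp(B)_\infty < \infty$. Since $C \subseteq \cc{0, \rho}$, we have $B_\rho = B_\infty$. By (P3), either $\rho \in \Theta$, or $\rho \in C \setminus \Theta$, or $\rho = \infty$. In the first case $B_{\rho -} = B_\infty$ and $Y_{\rho -} = 0$. In the other two, $Y_\rho = 0$. Hence $M^*_\infty = B_\infty$, $L^*_\infty = \Exp(B)_\infty$, and (i) holds. It follows that $L_\infty = L^*_\infty (1 - Y_\infty)$, which gives the claim about $\cN$. For a strict pair, $\sup_{s \geq t} X_s < X^*_\infty$ for all $t \in (\rho, \infty)$, which proves (ii). Part (iii) follows from $M \leq B$ and $L \leq \Exp(B)$.
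\end{proof}

\subsection{Construction of admissible pairs}

The event $\set{\rho < \infty}$ is partitioned into
\[
\Omega_n := \set{\rho = T_n < \infty}, \quad n \geq 1, \qquad \text{and} \qquad \Omega_0 := \set{\rho < \infty} \setminus \textstyle\bigcup_{n \geq 1} \Omega_n.
\]
We treat these events one at a time.

\begin{lem} \label{lem: zero}
\begin{enumerate}
\item[(i)] For each $(0, 1]$-valued random variable $\zeta$, there is an admissible pair, strict on $\Omega_0$, with $Y_\infty = \zeta \indic_{\Omega_0}$.
\item[(ii)] There is an admissible pair, strict on $\Omega_0$, with $B \leq 1$ and $Y \leq 1$. If $\Theta = \emptyset$, it can be taken with $B = 1 - \exp(- A^c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the predictable set $\Pi := \set{Z_- = 1} \setminus \cc{0} \subseteq C$. The sections of $C \setminus \Pi$ are countable, so
\[
\prob[\rho < \infty, \ \rho \notin G \cup \Pi] = \expec \bra{\int_0^\infty \indic_{C \setminus \Pi} \, \ud A^c} = 0.
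\]
Also $\Theta \subseteq \Pi$. Hence $\rho \in \Pi$ on $\Omega_0$.

(i) Let $Y$ be the optional projection and $a^\zeta$ the dual predictable projection of $\zeta \indic_{\Omega_0} \indic_{\co{\rho, \infty}}$. Then $a^\zeta - Y$ is a uniformly integrable martingale, $\ud a^\zeta$ is carried by $\Pi$, and $Y_\infty = \zeta \indic_{\Omega_0}$. Define
\[
B := \int_0^\cdot \frac{1 - \indic_\Theta}{1 - q} \, \ud a^\zeta.
\]
The integrand is optional and has predictable projection $1$. So $B$ is adapted and integrable, with compensator $a^\zeta$. This gives (A1) and (A2). Clearly $Y \leq 1 - Z$. On $\set{T_n < \infty}$ we have $Y_{T_n} = 0$, because $\set{\rho \leq T_n < \infty} = \Omega_n$ is disjoint from $\Omega_0$. Thus \eqref{eq: A3} holds. Finally, for rational $r \geq 0$ and all $s \geq r$,
\[
Y_s \geq \expec \bra{\zeta \indic_{\Omega_0 \cap \set{\rho \leq r}} \such \F_s}.
\]
By (P4), the right side is bounded away from zero on $\Omega_0 \cap \set{\rho \leq r}$. So the pair is strict on $\Omega_0$.

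(ii) Write $a$ for $a^\zeta$ when $\zeta \equiv 1$. Apply (i) with $\zeta := (1 - q_\rho) \exp(- a_\rho)$ on $\set{\rho < \infty}$. Then $\ud a^\zeta = (1 - q) e^{-a} \, \ud a$, so $B_\infty \leq \int_0^\infty e^{-a} \, \ud a \leq 1$. If $\Theta = \emptyset$, then $q = 0$ and $\Omega_0 = \set{\rho < \infty, \, \rho \notin G}$. The dual optional projection of $\indic_{\Omega_0} \indic_{\co{\rho, \infty}}$ is then $A^c$, which is predictable. So $a = A^c$ and $B = 1 - \exp(- A^c)$.
\end{proof}

\begin{lem} \label{lem: bounded}
Let $T \in \cT$, and let $K$ and $h$ be given by \eqref{eq: K} with $\eps = 1$. The processes
\[
B := z_{D-} h_D \indic_{\co{D, \infty}}, \qquad Y := z K
\]
are bounded by $1$ and form an admissible pair. We have $\Delta B_D > 0$ on $\set{D < \infty, \, Z_{D-} < 1}$. If $T$ is active, the pair is strict on $\set{\rho = T < \infty}$.
\end{lem}

\begin{proof}
Since $0 < h \leq 1$ and $z_{D-} = 1 - Z_{D-}$, the process $B$ jumps exactly when $D < \infty$ and $Z_{D-} < 1$. In that case $D \in C \setminus \Theta$, so (A1) holds. As $K$ is predictable, $\ud Y = K \, \ud z + z_- h \, \ud \Lambda$. Therefore
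\[
B - Y = \int_0^\cdot z_- h \, \ud \big( \indic_{\co{D, \infty}} - \Lambda \big) - \int_0^\cdot K \, \ud z
\]
is a bounded local martingale, which is (A2). By \eqref{eq: z}, $Y = K (1 - Z) \indic_{\oo{T, D}}$, so \eqref{eq: A3} holds. On $\set{\rho = T < \infty}$ we have $z_\infty = 1$. If $T$ is active, (P4) gives $\inf_{s \geq t} Y_s \geq K_t \inf_s z_s > 0$ on this event for all $t > T$.
\end{proof}

These two lemmas suffice for bounded martingales. For $L$ to vanish at infinity we need $Y_\infty = 1$ on $\Omega_n$, and Lemma \ref{lem: bounded} does not provide this. The difficulty is that $\Lambda$ may stop increasing at any moment after $T_n$. We overcome it by an iteration over shorter and shorter intervals.

\begin{lem} \label{lem: sweep}
Suppose that $T = T_n$ is active. For each $(0, 1]$-valued random variable $\zeta$, there is an admissible pair, strict on $\Omega_n$, with $Y_\infty = \zeta \indic_{\Omega_n}$.
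\end{lem}

\begin{proof}
Let $y^0_t := \expec[\zeta \indic_{\Omega_n} \such \F_t]$, so that $0 \leq y^0 \leq z$. We construct bounded, nonnegative, $\F_D$-measurable random variables $\xi_k$, $k \geq 1$. Writing
\[
v^k_t := \expec[\xi_k \such \F_t], \qquad y^k := y^{k-1} - v^k, \qquad e_k := \expec \bra{y^k_T \indic_{\set{T < \infty}}},
\]
we require that:
\begin{enumerate}
\item[(a)] $\xi_k = 0$ outside $\set{D \leq T + 1/k < \infty, \ Z_{D-} < 1}$;
\item[(b)] $v^k \leq y^{k-1} / 2$ on $\co{T, D}$;
\item[(c)] $\expec[\xi_k] \geq e_{k-1} / 3$.
\end{enumerate}

\emph{The induction step.} Suppose that $\xi_j$ has been constructed for $j < k$. Then $0 \leq y^{k-1} \leq z$ on $\co{T, D}$. Define
\[
m_t := \inf_{s \in [T, t)} y^{k-1}_s \quad \text{if } T < t \leq D \wedge (T + 1/k), \qquad m_t := 0 \quad \text{otherwise}.
\]
This $[0, 1]$-valued process is adapted and left-continuous, hence predictable. On $\set{T < \infty}$ it is nonincreasing on $(T, \infty)$, and $m_{T+} = y^{k-1}_T$. For $\eps > 0$, consider
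\[
\xi^{(\eps)} := \tfrac{1}{2} \, m_D \, h^\eps_D \, \indic_{\set{D < \infty}}.
\]
It satisfies (a), because $m_D \leq z_{D-} = 1 - Z_{D-}$. By the definition of $\Lambda$ and \eqref{eq: K},
\begin{equation} \label{eq: potential}
\indic_{\set{t < D}} \, \expec \big[ \xi^{(\eps)} \such \F_t \big] = \frac{1}{2} \, \expec \bigg[ \int_{(t, \infty)} m_s \, \ud K^\eps_s \, \bigg| \, \F_t \bigg], \qquad t \in \Real_+.
\end{equation}
On $\set{T \leq t < D}$ we have $m_s \leq y^{k-1}_t$ for all $s > t$, and $K^\eps \leq 1$. So the right side of \eqref{eq: potential} is at most $y^{k-1}_t / 2$ there. By right-continuity, $\xi^{(\eps)}$ satisfies (b) for every $\eps$.

Since $T$ is active, for each finite $t > T$ we have
\[
\int_0^\infty m \, \ud K^\eps \geq m_t K^\eps_t \longrightarrow m_t \qquad \text{as } \eps \downarrow 0.
\]
Letting $t \downarrow T$ gives $\liminf_{\eps \downarrow 0} \int_0^\infty m \, \ud K^\eps \geq y^{k-1}_T$ on $\set{T < \infty}$. By \eqref{eq: potential} at $t = 0$ and Fatou's lemma, $\liminf_{\eps \downarrow 0} \expec[\xi^{(\eps)}] \geq e_{k-1} / 2$. So $\xi_k := \xi^{(\eps)}$ satisfies (c) once $\eps$ is small enough; if $e_{k-1} = 0$, any $\eps$ will do.

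\emph{Passage to the limit.} By (a)--(c), $0 \leq e_k = e_{k-1} - \expec[\xi_k] \leq 2 e_{k-1} / 3$. Hence $e_k \to 0$, and $\xi := \sum_k \xi_k$ is integrable. By Doob's maximal inequality, $y^k$ decreases, almost surely uniformly, to the uniformly integrable martingale $y_t := y^0_t - \expec[\xi \such \F_t]$. It follows that $y \geq 0$ on $\co{T, D}$, and that $y_T = 0$ on $\set{T < \infty}$. On $\co{D, \infty}$ we have $y^0 = 0$ by \eqref{eq: z}, so $y = - \xi$ there. Define
\[
B := \xi \, \indic_{\co{D, \infty}}, \qquad Y := y \, \indic_{\co{T, D}}.
\]
Property (a) gives (A1). Since $B - Y = - y \indic_{\co{T, \infty}} = y_{T \wedge \cdot} - y$, (A2) holds. By \eqref{eq: z}, $Y \leq (1 - Z) \indic_{\oo{T, D}}$, which gives \eqref{eq: A3}. On $\set{D = \infty}$ we have $\xi = 0$, and $\Omega_n \subseteq \set{T < \infty = D}$. Thus $Y_\infty = \zeta \indic_{\Omega_n}$.

\emph{Strictness.} By (a), for $j \geq k$ the variable $\xi_j$ vanishes on the $\F_t$-measurable event $\set{T + 1/k \leq t < D}$, and so does $v^j_t$. Together with (b), this gives
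\[
Y = y^{k-1} \geq 2^{1-k} y^0 \qquad \text{on } \co{T + 1/k, D}.
\]
On $\Omega_n$ we have $D = \infty$, and $\inf_t y^0_t > 0$ by (P4). As $k$ is arbitrary, the pair is strict on $\Omega_n$.
\end{proof}

\begin{prop} \label{prop: strict}
Suppose that every $T_n$ is active.
\begin{enumerate}
\item[(i)] There is a strict admissible pair with $B \leq 1$ and $Y \leq 1$.
\item[(ii)] For each $(0, 1]$-valued random variable $\zeta$, there is a strict admissible pair with $Y_\infty = \zeta \indic_{\set{\rho < \infty}}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), add the pair of Lemma \ref{lem: zero}(ii), with weight $1/2$, to the pairs that Lemma \ref{lem: bounded} attaches to the $T_n$, with weights $2^{-n-1}$. For (ii), add the pair of Lemma \ref{lem: zero}(i) to the pairs of Lemma \ref{lem: sweep} for all $n \geq 1$. The expected terminal values sum to at most $1$, so both sums are admissible. They are strict on $\bigcup_{n \geq 0} \Omega_n = \set{\rho < \infty}$, and strictness is vacuous on $\set{\rho = \infty}$.
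\end{proof}

\subsection{Proof of the implications $(1) \Rightarrow (3)$ and $(1) \Rightarrow (4)$}

Assume condition (1) of Theorem \ref{thm: sup}. The partition of Lemma \ref{lem: split} satisfies \eqref{eq: Theta}, and all of its $T_n$ are active. By Lemma \ref{lem: pair}, the pair of Proposition \ref{prop: strict}(i) gives a bounded martingale $M$ with $\rho = \rho_M$. The pair of Proposition \ref{prop: strict}(ii) with $\zeta \equiv 1$ gives $L \in \cN$ with $\rho = \rho_L$. This proves Theorem \ref{thm: sup}.

If $\rho$ never lingers, then in addition $\Theta = \emptyset$. By Lemma \ref{lem: pair}(i), $M$ and $L$ attain their suprema at $\rho$, which is therefore their last time of maximum. This proves Theorem \ref{thm: max}. \qed

\section{Proof of Theorem \ref{thm: unique}} \label{sec: proof unique}

\subsection{Necessity}

By \S \ref{subsec: necessity}, a first time of maximum is honest, and a unique time of maximum never lingers. It remains to prove (F) when $\rho$ is the first time of maximum of a nonnegative local martingale $L$. Replacing $L$ by $(1 + L)/(1 + L_0)$, we may assume that $L_0 = 1$. Put
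\[
X := \frac{L}{L^*}, \qquad B := \int_{(0, \cdot]} \frac{\ud L^*}{L^*_-}.
\]

The process $B$ is adapted and constant after $\rho$. Hence $\expec [ \int_0^\infty (1 - \tZ) \, \ud B ] = \expec[B_\infty - B_\rho] = 0$, so $\ud B$ and $\ud L^*$ are carried by $C$. Doob's maximal inequality gives
\[
Z_t \leq \prob \Big[ \sup_{s \geq t} L_s \geq L^*_t \, \Big| \, \F_t \Big] \leq X_t \leq 1, \qquad t \in \Real_+.
\]
Since $X_\rho = 1$, the measure $\ud A$ is carried by $\set{X = 1}$, so $X = 1$ on $G$. Altogether, $X = 1$ on $C = G \cup \set{Z = 1}$. Consequently
\[
\ud L = L^*_- \, \ud X + X \, \ud L^* = L^*_- (\ud X + \ud B),
\]
and $X + B$ is a local martingale.

Let $U := X - Z$. This is a nonnegative semimartingale, and $U + B - A$ is a local martingale by (P1). On $\Pi = \set{Z_- = 1} \setminus \cc{0} \subseteq C$ we have $U_- = 0$ and $U = \tZ - Z = \Delta A$. Let $\ell$ be the local time of $U$ at zero. The Meyer--Tanaka formula for $U = U^+$ reads
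\[
\int_{(0, t]} \indic_{\set{U_- = 0}} \, \ud U = \sum_{0 < s \leq t} \indic_{\set{U_{s-} = 0}} U_s + \frac{1}{2} \ell_t.
\]
Thus $\indic_\Pi \, \ud U = \indic_\Pi (\ud A - \ud A^c + \ud \ell / 2)$, and it follows that
\begin{equation} \label{eq: locmart}
\int_0^\cdot \indic_\Pi \big( \ud B + \tfrac{1}{2} \ud \ell - \ud A^c \big) \quad \text{is a local martingale.}
\end{equation}

For rational $r \geq 0$, let $\eta_r := \inf \set{t > r \such A^c_t > A^c_r}$. The integral of $\indic_{\oc{r, \eta_r}}$ with respect to \eqref{eq: locmart} is a nondecreasing local martingale starting from zero, so it vanishes. Almost surely, then, $\ud B$ charges none of the sets $\Pi \cap \oc{r, \eta_r}$.

Suppose that (F) fails. With positive probability there is then a rational $r < \rho$ such that $\rho \leq \eta_r$ and every point of $C$ after $r$ belongs to $\Pi$. On this event $B_\infty = B_r$. Let $g$ be the last point of the closed set $C$ in $[0, r]$; it exists because $\tZ_0 = 1$. Since $\ud L^*$ is carried by $C$ and $X_g = 1$, we obtain $L_g = L^*_g = L^*_r = L^*_\infty$. As $g < \rho$, this contradicts the assumption that $\rho$ is the first time of maximum.

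\subsection{Sufficiency}

Let $\rho$ be honest and satisfy (F). Throughout, admissibility refers to $\Theta = \emptyset$. Enumerate the nonnegative rationals as $(r_j)_{j \geq 1}$. Let $(B^0, Y^0)$ be the pair of Lemma \ref{lem: zero}(ii), with $B^0 = 1 - \exp(-A^c)$. For $j \geq 1$, let $(B^j, Y^j)$ be the pair that Lemma \ref{lem: bounded} attaches to the restriction of $r_j$ to $\set{Z_{r_j} < 1}$. The pair
\[
(\widehat{B}, \widehat{Y}) := \sum_{j \geq 0} 2^{-j-2} (B^j, Y^j)
\]
is admissible, and both of its components are bounded by $1/2$.

The process $\widehat{B}$ jumps at every $s$ with $Z_{s-} < 1 = \tZ_s$. Indeed, such an $s$ is positive, and $\tZ_u \to Z_{s-}$ as $u \uparrow s$ by (P1). So $\tZ < 1$ on $[r_j, s)$ for some $r_j < s$. Then $Z_{r_j} < 1$, and $s$ is the first point of $C$ after $r_j$. Lemma \ref{lem: bounded} gives $\Delta B^j_s > 0$. Moreover, $\widehat{B}$ increases strictly over every interval over which $A^c$ does. By (F),
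\begin{equation} \label{eq: increase}
\widehat{B}_t < \widehat{B}_\infty \qquad \text{for all } t < \rho.
\end{equation}
By Lemma \ref{lem: pair}(i) and (iii), $\rho$ is the first time of maximum of the bounded nonnegative martingale $1 + \widehat{B} - \widehat{Y}$. This proves (a).

Suppose in addition that $\rho$ never lingers. Then Proposition \ref{prop: strict} applies with $\Theta = \emptyset$. Adding a strict admissible pair to $(\widehat{B}, \widehat{Y})$ gives a strict admissible pair $(B, Y)$ whose first component still satisfies \eqref{eq: increase}. Provided that $Y_\infty \leq 1$, Lemma \ref{lem: pair} shows that $\rho$ is the unique time of maximum of both $M = B - Y$ and $L = \Exp(B)(1 - Y)$.

If we add half of the pair of Proposition \ref{prop: strict}(i), then $1 + M$ is bounded and nonnegative. If we add instead the pair of Proposition \ref{prop: strict}(ii) with $\zeta := 1 - \widehat{Y}_\infty$, then $Y_\infty = \indic_{\set{\rho < \infty}}$, and so $L \in \cN$. This proves (b). \qed

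\end{document}
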